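\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Thue's theorem along infinite sets of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kao, Rampersad, Shallit, and Silva found a binary word with no large squares
in any arithmetic progression of odd difference. We determine exactly how far
the set of odd numbers can be enlarged in this statement: the possible sets
are those that miss a nil-Bohr neighbourhood of $0$. For every set $D$ missing
such a neighbourhood, we construct a binary word in which, along each
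progression with difference in $D$, equal subwords of large length $n$ are
more than $n^{1+c}$ apart. It follows that, for piecewise syndetic $D$, two
letters can avoid large squares as soon as they can avoid long runs of one
letter. For arbitrary $D$, avoiding long runs over any finite alphabet is
enough, once a set of differences of density zero is discarded. We also show
that the Thue threshold of the integer lattice is $2$ in every dimension,
which answers a question of Grytczuk.
\end{abstract}

\section{Introduction}

Thue \cite{Thu06} showed that an infinite word over three letters can avoid
squares. By van der Waerden's theorem \cite{Wae27}, a word over a finite
alphabet cannot do so along all arithmetic progressions, since it is constant
on arbitrarily long ones. This paper is about what lies between these two
theorems. Given a set $D$ of positive integers, when can one avoid repetitions
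in all progressions whose difference belongs to $D$?

Carpi \cite{Car88} proved that squares can be avoided when $D$ consists of the
non-multiples of a prime, and that four letters are enough for the odd
numbers. Kao, Rampersad, Shallit, and Silva \cite{KRSS08} explained the latter
result by means of paperfolding, and obtained a binary word whose progressions
of odd difference contain no square $xx$ with $|x|\geq 3$. Grytczuk, Kozik,
and Witkowski \cite{GKW11} then raised the question for general $D$. They
conjectured that squares are avoidable for lacunary $D$. They also suggested
that squares might be avoidable whenever squares of single letters are, that
is, whenever the distance graph of $D$ has finite chromatic number.

The weaker problem of avoiding long runs of one letter has recently seen much
progress. Alweiss \cite{Alw25} showed that two letters suffice when $D$ misses
a Bohr neighbourhood of $0$. Alweiss and Farhangi \cite{AF26} extended this to
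nil-Bohr neighbourhoods, and proved the converse for piecewise syndetic $D$.
These results concern period $1$. Applying them to each period separately
would require infinitely many letters.

We show that, under the same hypothesis and with the same two letters, one can
exclude long repetitions of all periods at once. More precisely, along every
progression with difference in $D$, two occurrences of a subword of large
length $n$ are more than $n^{1+c}$ apart (Theorem~\ref{integers}). This is a
conclusion of the type obtained by Beck \cite{Bec84}, with an exponential
bound, for $D=\{1\}$. Together with known recurrence theorems, it gives an
exact answer to our question for binary words and piecewise syndetic $D$
(Theorem~\ref{equivalence}), and an answer up to density zero for all
alphabets and all $D$ (Theorem~\ref{null}). It confirms the suggestion of
\cite{GKW11} for every set that misses a nil-Bohr neighbourhood. We do not
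settle that suggestion for the remaining sets. In higher dimensions, it lowers
the bound of \cite{KRSS08} on the Thue threshold of the lattice from $4$ to the
optimal value $2$.

Like Carpi's word, ours is filled in by stages. At each stage the positions
are sorted into cells, and a few cells are coloured at random; random
colourings of cells were used for runs in \cite{Alw25}. The main difficulty is
that every prime period has to be destroyed. Reserving a proportion $1/\ell$
of the positions for each prime $\ell$ is impossible, since $\sum 1/\ell$
diverges. We get around this with nonlinear functions, each of which serves
many primes at once, the progression itself selecting the prime that is
tested. The device is similar in spirit to a locally decodable code
\cite{KT00}.

\section{Definitions and notation}

We write $[N]=\{0,\ldots,N-1\}$. For real $y$, the symbols $\{y\}$ and $\|y\|$
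denote the fractional part and the distance to $\Z$, and
$\langle y\rangle=\lfloor y+1/2\rfloor$. We put
$\Delta_tP(i)=P(i+t)-P(i)$ and $\Delta=\Delta_1$.

Let ${\bf w}$ be a map from $\N$, or from an abelian group $\Gamma$, to a
finite alphabet. A \emph{$D$-progression} is a sequence of positions
$x,x+d,x+2d,\ldots$ with $d\in D$. The letters that ${\bf w}$ assigns to it
form a \emph{$D$-subsequence}. For real $r>1$, an \emph{$r$-power of period
$t$} is a word of length at least $rt$ in which letters $t$ apart agree. We
say that ${\bf w}$
\begin{itemize}
\item \emph{avoids long runs along $D$} if the constant subwords of its
$D$-subsequences have bounded length;
\item \emph{avoids large squares along $D$} if the squares in its
$D$-subsequences have bounded length;
\item \emph{separates subwords along $D$} if there are $c>0$ and $n_0$ such
that, for all $x$, all $d\in D$, $n\geq n_0$, and $t\geq1$,
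\begin{equation}\label{sep}
{\bf w}(x+id)={\bf w}(x+(i+t)d)\text{ for all }i\in[n]
\quad\Longrightarrow\quad t>n^{1+c}.
\end{equation}
\end{itemize}
The last property implies that, for each $r>1$, the $r$-powers in the
$D$-subsequences have bounded period. In particular it implies the other two.

A \emph{special generalized polynomial of degree $h$} is a function $p_h$
obtained from real numbers $\alpha_1,\ldots,\alpha_h$ by
\begin{equation}\label{special}
p_1(d)=\alpha_1d,\qquad p_j(d)=\alpha_jd\,\langle p_{j-1}(d)\rangle .
\end{equation}
A \emph{nil-Bohr neighbourhood} (of $0$) is a set
\[
\{d\geq1:\|p(d)\|<\eta\text{ for all }p\in\mathcal P\},
\]
where $\eta>0$ and $\mathcal P$ is a finite set of special generalized
polynomials. This agrees with the definition in \cite{AF26}: the higher powers
of $d$ allowed there are obtained by taking some $\alpha_j=1$. If all the
degrees are $1$, we have a \emph{Bohr neighbourhood}. For example, the odd
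numbers miss the Bohr neighbourhood $\{d:\|d/2\|<1/2\}$.

A set is \emph{syndetic} if it has bounded gaps. It is \emph{piecewise
syndetic} if it is the intersection of a syndetic set with a set containing
arbitrarily long intervals. Finally, $\chi(D)$ is the chromatic number of the
graph on $\Z$ that joins $x$ to $x+d$ for $d\in D$.

\section{Generalized polynomials}

A \emph{generalized polynomial of size at most $k$} is a function of an integer
variable $i$ that is built from $i$ and real constants using at most $k$
additions, multiplications, and applications of $\lfloor\cdot\rfloor$. The
values of the constants do not affect the size. A real function $P$ is
\emph{$\varepsilon$-flat on $[N]$} if $\|P(i)-P(i')\|\leq\varepsilon$ for all
$i,i'\in[N]$.

Let $D$ be a subset of an abelian group $\Gamma$. A finite family $\F$ of
functions $\Gamma\to\R$ \emph{detects} $D$, with parameters $k,s\geq1$ and
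$\varepsilon>0$, if the following hold for all $x\in\Gamma$ and $d\in D$.
\begin{itemize}
\item[(D1)] For every $f\in\F$, the function $i\mapsto f(x+id)$ is a
generalized polynomial of size at most $k$.
\item[(D2)] For every $N>s$ there is an $f\in\F$ such that $i\mapsto f(x+id)$
agrees on $[N]$ with a real polynomial of degree at most $s$ that is not
$\varepsilon$-flat on $[N]$.
\end{itemize}
The function $f$ in (D2) may depend on $x$, $d$, and $N$.

The next proof rests on the fact that rounding a nearly constant polynomial
modulo $1$ gives another polynomial. This fact is also used in \cite{AF26}.

\begin{proposition}\label{detect}
If a set $D$ of positive integers misses a nil-Bohr neighbourhood, then some
finite family of functions $\Z\to\R$ detects $D$.
\end{proposition}

\begin{proof}
Let the neighbourhood be given by $\mathcal P$ and $\eta\leq1$. Let $s$ bound
the degrees in $\mathcal P$, and put $\varepsilon=2^{-s-2}\eta$. For each
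$p_h\in\mathcal P$ as in \eqref{special}, and each choice of
$\sigma_1,\ldots,\sigma_h\in\{0,1/2\}$, put into $\F$ the functions
\[
f_1(x)=\alpha_1x,\qquad
f_j(x)=\frac{\alpha_j}{j}\,x\,\lfloor f_{j-1}(x)+\sigma_{j-1}\rfloor
\quad(2\leq j\leq h).
\]
Then (D1) holds. Suppose that (D2) fails for $x,d,N$, and fix
$p_h\in\mathcal P$. We choose the $\sigma_j$ successively so that $f_j(x+id)$
agrees on $[N]$ with a polynomial $P_j$ of degree at most $j$ satisfying
$\Delta^jP_j=p_j(d)$. This is automatic for $j=1$.

Given $P_j$, choose $\sigma_j$ with $\{P_j(0)+\sigma_j\}\in[1/4,3/4]$. Since
(D2) fails, $P_j$ is $\varepsilon$-flat on $[N]$. Hence
$\rho(i)=\{P_j(i)+\sigma_j\}$ stays within $\varepsilon$ of $\rho(0)$ there.
The integers $m(i)=\lfloor P_j(i)+\sigma_j\rfloor$ therefore satisfy
\[
|\Delta^jm(i)-p_j(d)|=|\Delta^j\rho(i)|\leq2^j\varepsilon\leq\eta/4
\qquad(0\leq i<N-j).
\]
Thus $\|p_j(d)\|<\eta$, and $m$ agrees on $[N]$ with a polynomial of degree at
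most $j$ whose coefficient of $i^j$ is $\langle p_j(d)\rangle/j!$. If $j<h$,
multiplying this polynomial by $\alpha_{j+1}(x+id)/(j+1)$ gives the required
$P_{j+1}$.

We conclude that $\|p(d)\|<\eta$ for every $p\in\mathcal P$, which is
impossible for $d\in D$.
\end{proof}

We will need to count the patterns that generalized polynomials can produce.
Polynomial bounds of this kind are known from the work of Adamczewski and
Konieczny \cite{AK23} on subword complexity. We include a proof, since it is
essential that the bound does not depend on the constants in the expression.

\begin{lemma}\label{count}
For each $k$ there is a $C$ with the following property. For all integers
$N,B\geq2$, as $g$ ranges over all generalized polynomials of size at most
$k$, there are at most $(NB)^C$ sequences
$(\lfloor B\{g(i)\}\rfloor)_{i\in[N]}$.
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $k$. Call a list of $O(1)$
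vectors in $\Z^N$, with entries of absolute value $N^{O(1)}$, a \emph{small
list}. Given a small list $e_1,\ldots,e_r$ and an integer $B\geq1$, there are
at most $(NB)^{O(1)}$ vectors
\begin{equation}\label{floors}
\Bigl\lfloor B\sum_j a_je_j\Bigr\rfloor,\qquad (a_1,\ldots,a_r)\in[0,1)^r,
\end{equation}
where the floor is taken entrywise. Indeed, such a vector is determined by the
position of $(a_j)$ relative to $(NB)^{O(1)}$ hyperplanes of the form
$B\sum_ja_je_j(i)=m$ with $m\in\Z$, and an arrangement of $T$ hyperplanes in
$\R^r$ has $O(T^r)$ faces.

We claim that there is a collection of $N^{O(1)}$ small lists such that every
vector $(g(i))_{i\in[N]}$ lies in the real span of one of them. There are
finitely many shapes of expression, and we use induction on the shape.
Constants and the variable $i$ are clear. For a sum, concatenate two lists.
For a product, take all entrywise products of their members. If
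$g=\sum_ja_je_j$ on $[N]$, then
\[
\lfloor g\rfloor=\sum_j\lfloor a_j\rfloor e_j+
\Bigl\lfloor\sum_j\{a_j\}e_j\Bigr\rfloor ,
\]
so it suffices to append one of the vectors \eqref{floors} with $B=1$. This
proves the claim.

Finally, $\lfloor B\{g\}\rfloor$ is the residue modulo $B$ of
$\lfloor B\sum_j\{a_j\}e_j\rfloor$, so the lemma follows from the count of the
vectors \eqref{floors}.
\end{proof}

We end the section with a form of Lagrange interpolation.

\begin{lemma}\label{lagrange}
Let $Y$ be a real polynomial of degree at most $r$. Suppose that
$\|Y(i_a)\|\leq\theta$ for distinct $i_0,\ldots,i_r\in[N]$, and put
$\Pi=\prod_{a<b}|i_a-i_b|$. Then $Y=X+E$, where $X$ and $E$ have degree at
most $r$, the polynomial $\Pi X$ has integer coefficients, and the
coefficients of $E$ have absolute value at most $(r+1)N^r\theta$.
\end{lemma}

\begin{proof}
Let $X$ interpolate the integers $\langle Y(i_a)\rangle$. Each Lagrange basis
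polynomial is an integer polynomial with coefficients bounded by $N^r$,
divided by an integer that divides $\Pi$.
\end{proof}

\section{Avoiding long repetitions over two letters}

This section is devoted to the following theorem, from which all our results
on avoidance follow.

\begin{theorem}\label{main}
Suppose that $\F$ detects $D\subseteq\Gamma$ with parameters
$k,s,\varepsilon$. Then some ${\bf w}:\Gamma\to\{0,1\}$ separates subwords
along $D$. In \eqref{sep}, the constant $c$ depends only on $s$, and $n_0$
depends only on $|\F|,k,s,\varepsilon$.
\end{theorem}

We fix the constants
\[
A=2s(s+1)+2,\qquad U=2A,\qquad \nu=sU+1,\qquad H=s\nu,\qquad c=\frac1{10A}.
\]
Implied constants may depend on $|\F|,k,s,\varepsilon$. Let $K_0$ be a power
of $2$ that is sufficiently large in terms of these four quantities. A
\emph{scale} is a power of $2$ that is at least $K_0$. To a scale $K$ we
attach the numbers
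\[
M=(K!)^{\lceil K^{0.1}\rceil},\qquad B=2^{\lceil K^{1.2}\rceil},\qquad
B'=2^{\lceil K^{0.1}\rceil},\qquad \delta=2^{-K^{1.15}} .
\]
For $1\leq j<K$, let $G_j$ be the product of the primes in $(jK,(j+1)K]$, so
that $G_j\leq K^{2K}$. Since $K_0$ is large, we have
\begin{equation}\label{sizes}
K^{O(1)}M/B\leq\delta,\qquad G_j^U\delta<1/4,\qquad 3\delta<K^{-U},\qquad
2\delta\leq\varepsilon .
\end{equation}
No prime divides a positive integer $b\leq K^{2U}$ more than $2U\log_2K$
times, so
\begin{equation}\label{smooth}
\text{for $1\leq b\leq K^{2U}$, every prime in the denominator of $M/b$
exceeds $K$.}
\end{equation}

The \emph{readings} of a point $x\in\Gamma$ at scale $K$ are the integers
\begin{align}
&\lfloor B\{f(x)/M\}\rfloor, \label{linear}\\
&\Bigl\lfloor B'\Bigl\{\lfloor G_j^ef(x)+\sigma\rfloor^\nu/G_j^U\Bigr\}
\Bigr\rfloor, \label{nonlinear}
\end{align}
for $f\in\F$, $1\leq j<K$, $1\leq e\leq U$, and $\sigma\in\{0,1/2\}$. The
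readings \eqref{linear} will handle the primes up to $K$, and the readings
\eqref{nonlinear} those between $K$ and $K^2$. The \emph{$K$-label} of $x$ is
the indexed list of its readings at all scales up to and including $K$. There
are finitely many $K$-labels, and the $2K$-label of a point determines its
$K$-label.

A progression of length $N$ is \emph{$K$-spread} if at most $N^2K^{-1.9}$
ordered pairs of its indices carry equal $K$-labels. Equivalently, the squares
of the frequencies of its $K$-labels have sum at most $K^{-1.9}$. By
convexity, a concatenation of $K$-spread progressions is $K$-spread.

We prove three lemmas about labels before choosing the word.

\begin{lemma}\label{few}
The $D$-progressions of length at most $K^U$ carry at most
$\exp(O(K^{1.2}))$ different sequences of $K$-labels.
\end{lemma}

\begin{proof}
Along a $D$-progression, each function inside the braces in \eqref{linear} or
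\eqref{nonlinear} is a generalized polynomial of size $O(1)$, by (D1). At a
scale $L\leq K$ there are $O(1)$ readings of the first kind and $O(L)$ of the
second. By Lemma~\ref{count}, they contribute
$O(L^{1.2}+L(L^{0.1}+\log K))$ to the logarithm of the number of sequences.
Now sum over the powers of two $L\leq K$.
\end{proof}

The next lemma is the heart of the argument. We say that a real function $P$
has \emph{denominator $q$ on $[N]$ at scale $K$} if
\begin{equation}\label{approx}
|P(i)-\beta-R(i)|\leq\delta\qquad(i\in[N]),
\end{equation}
where $\beta\in\R$, the polynomial $R$ has rational coefficients and degree at
most $s$, we have $R(0)=0$, and $q$ is the least common denominator of the
coefficients of $R$. If $q=1$, then $P$ is $\varepsilon$-flat on $[N]$, by
\eqref{sizes}.

\begin{lemma}\label{primes}
Let $f\in\F$ and $N,q\leq K^U$, and suppose that $P(i)=f(x+id)$ has
denominator $q$ on $[N]$ at scale $K$. Let $\ell>K$ be a prime factor of $q$,
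and write $q=\ell^eq'$ with $\ell\nmid q'$. Let $\lambda(i)$ be the $K$-label
of $x+id$.
\begin{itemize}
\item[(a)] The indices $i\in[N]$ with any given value of $\lambda(i)$ lie in
at most $s$ residue classes modulo $\ell$.
\item[(b)] Suppose that $\ell\leq K^2$, and let $h$ be a nonzero multiple of
$q'$. Then the indices $i$ with $i,i+h\in[N]$ and $\lambda(i)=\lambda(i+h)$
lie in at most $Hq'$ residue classes modulo $q'\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\beta$ and $R$ as in \eqref{approx}. The polynomial $S_0=qR$ has integer
coefficients. Its reduction modulo $\ell$ is nonconstant, by the minimality of
$q$.

(a) If $\lambda(i)=\lambda(i')$, then the reading \eqref{linear} gives
$\|P(i)-P(i')\|\leq M/B\leq\delta$. Hence $\|R(i)-R(i')\|\leq3\delta<1/q$, so
$R(i)-R(i')$ is an integer and $S_0(i')\equiv S_0(i)\pmod\ell$. For fixed $i$,
this congruence has at most $s$ solutions modulo $\ell$.

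(b) We may assume that $|h|<N$. Fix $a\in[q']$ and consider the indices
$i=a+q'z$. It suffices to show that the values of $z$ in question occupy at
most $H$ classes modulo $\ell$.

We first identify one of the readings along this progression. The polynomial
\[
S(z)=\frac{S_0(a+q'z)-S_0(a)}{q'}=\ell^e\bigl(R(a+q'z)-R(a)\bigr)
\]
has integer coefficients and is nonconstant modulo $\ell$. Let $G$ be the
number $G_j$ that is divisible by $\ell$, and write $G=\ell G'$, so that
$\ell\nmid G'$. Note that $1\leq e<U$. Choose $\sigma\in\{0,1/2\}$ so that
$G^e(\beta+R(a))+\sigma$ has fractional part in $[1/4,3/4]$, and let $m_0$ be
its integer part. Since $G^e\delta<1/4$, we have
\[
\lfloor G^eP(a+q'z)+\sigma\rfloor=m_0+(G')^eS(z)
\qquad\text{whenever }a+q'z\in[N].
\]
So one of the readings \eqref{nonlinear} equals $\lfloor B'\{Q(z)\}\rfloor$,
where
\[
Q(z)=\frac{(m_0+(G')^eS(z))^\nu}{G^U}=\sum_{r=0}^H\gamma_rz^r .
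\]

Next we examine the high coefficients of $Q$. In the binomial expansion of the
numerator, the terms containing $S^j$ with $j<U$ have degree less than $sU$,
and all the other terms are divisible by $(G')^U$. Hence $\ell^U\gamma_r$ is an
integer for $r\geq sU$. Let $r_0$ be the degree of the numerator modulo
$\ell$. Then $sU<\nu\leq r_0\leq H<\ell$. The integer $\ell^U\gamma_r$ is
prime to $\ell$ for $r=r_0$, and is divisible by $\ell$ for $r>r_0$.

Put $h'=h/q'$ and $Y=\Delta_{h'}Q$. The coefficient of $z^{r_0-1}$ in $Y$ is
\[
y=\sum_{r\geq r_0}\binom r{r_0-1}\gamma_r(h')^{r-r_0+1}.
\]
Thus $\ell^Uy$ is $h'$ times an integer prime to $\ell$. Since
$0<|h'|<K^U<\ell^U$, it follows that
\begin{equation}\label{far}
\|\Pi y\|\geq\ell^{-U}\geq K^{-2U}\qquad
\text{for every integer $\Pi$ prime to $\ell$.}
\end{equation}

If $\lambda(a+q'z)=\lambda(a+q'z+h)$, then $\|Y(z)\|\leq1/B'$. Suppose that
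this happens for $H+1$ values of $z$ that are distinct modulo $\ell$. Apply
Lemma~\ref{lagrange} to them. The resulting $\Pi$ is prime to $\ell$ and is at
most $K^{O(1)}$, and we obtain $\|\Pi y\|\leq K^{O(1)}/B'$. This contradicts
\eqref{far}.
\end{proof}

\begin{lemma}\label{spread}
Every $D$-progression of length $K^A$ is $K$-spread.
\end{lemma}

\begin{proof}
Put $N=K^A$, and suppose that $(x+id)_{i\in[N]}$ is not $K$-spread. Then some
label occurs more than $N/K^2$ times. We can cover $[N]$ by at most $N/(sK^2)$
intervals of length $2sK^2$, so one of them contains $s+1$ occurrences
$i_0,\ldots,i_s$ of this label.

Let $f$ be given by (D2), and let $P$ be the corresponding polynomial. By
\eqref{linear}, the polynomial $Y=(P-P(i_0))/M$ satisfies
$\|Y(i_a)\|\leq1/B$ for each $a$. Lemma~\ref{lagrange} gives
$P=P(i_0)+MX+ME$, with
\[
\Pi\leq(2sK^2)^{s(s+1)/2}\leq K^{A-2},
\]
and $|ME|\leq\delta$ on $[N]$ by \eqref{sizes}. Hence $P$ has a denominator
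$q\leq N/K^2$ on $[N]$ at scale $K$. By \eqref{smooth}, all prime factors of
$q$ exceed $K$. Since $P$ is not $\varepsilon$-flat, $q$ has a prime factor
$\ell$. Define $q'$ as in Lemma~\ref{primes}.

Case 1: $\ell>K^2$. By Lemma~\ref{primes}(a), the number of pairs with equal
labels is at most $Ns(N/\ell+1)=O(N^2/K^2)$.

Case 2: $K<\ell\leq K^2$. First count the pairs $(i,i+h)$ with equal labels
for which $q'\ell$ divides $h$. There are $N$ with $h=0$. There are at most
$2N/(q'\ell)$ other values of $h$. By Lemma~\ref{primes}(b), and since
$q'\ell\leq N$, each contributes at most $2HN/\ell$ pairs.

By Lemma~\ref{primes}(a), the occurrences of any one label lie in at most
$sq'$ classes modulo $q'\ell$. So the Cauchy--Schwarz inequality bounds the
number of all pairs with equal labels by
\[
sq'\Bigl(N+\frac{4HN^2}{q'\ell^2}\Bigr)=O(N^2/K^2).
\]

In both cases the progression is $K$-spread, a contradiction.
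\end{proof}

We now choose the word. For each scale $K$ and each $K$-label, we \emph{mark}
the label with probability $K^{-0.1}$ and give it a uniformly random bit. All
these choices are independent, with labels of different scales regarded as
different. Let ${\bf w}(x)$ be the bit of the marked label of $x$ of least
scale, and let ${\bf w}(x)=0$ if $x$ has no marked label. Call $x$ \emph{free
at $K$} if none of its labels of scale less than $K$ is marked.

\begin{proposition}\label{random}
With positive probability, the following hold for every scale $K$ and every
$N\leq K^U$.
\begin{itemize}
\item[(a)] In each $K$-spread $D$-progression of length $N$, at most
$2K^{-0.1}N$ terms have a marked $K$-label.
\item[(b)] Let $(x_i)$ and $(x'_i)$ be $K$-spread $D$-progressions of length
$N$. Suppose that, for at least $N/4$ indices $i$, the points $x_i$ and $x'_i$
are both free at $K$ and have different $K$-labels. Then
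${\bf w}(x_i)\neq{\bf w}(x'_i)$ for some $i$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), fix the sequence of $K$-labels. The proportion of terms with a marked
label has mean $K^{-0.1}$. It is a sum of independent variables, one for each
label, and the squares of their ranges have sum at most $K^{-1.9}$. By
Hoeffding's inequality \cite{Hoe63}, it exceeds its mean by $K^{-0.1}$ or more
with probability at most $\exp(-2K^{1.7})$.

For (b), fix the two sequences of $K$-labels and condition on all choices at
smaller scales. This determines the set of indices described in (b). Discard
an index $i$ if the label of $x_i$ occurs more than $NK^{-1.8}$ times in the
first sequence, or if the label of $x'_i$ does so in the second. Both
progressions are $K$-spread, so we discard at most $2K^{-0.1}N$ indices, and
at least $N/8$ remain.

Each remaining index gives a pair of distinct labels, and each label appears
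for at most $2NK^{-1.8}$ of these indices. We can therefore greedily select at
least $K^{1.8}/32$ disjoint pairs. Independently for each selected pair, with
probability $K^{-0.2}/2$ both labels are marked and their bits differ. In that
event ${\bf w}(x_i)\neq{\bf w}(x'_i)$, since both points are free at $K$. The
probability that this happens for no selected pair is at most
$\exp(-K^{1.6}/64)$.

By Lemma~\ref{few}, the total probability of failure is at most
\[
\sum_K\exp\bigl(O(K^{1.2})-K^{1.6}/64\bigr),
\]
which is less than $1$ when $K_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix marks and bits as in Proposition~\ref{random}, and put $n_0=K_0^A$.
Suppose that the progressions
\begin{equation}\label{two}
(x+id)_{i\in[n]}\qquad\text{and}\qquad(x+(i+t)d)_{i\in[n]}
\end{equation}
carry the same word, where $d\in D$, $n\geq n_0$, and $1\leq t\leq n^{1+c}$.
Let $K_1$ be the largest scale with $K_1^A\leq n$. Round $n$ down to a
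multiple of $K_1^A$, which at worst halves it. Since $n<(2K_1)^A$, we now have
\begin{equation}\label{bounds}
t\leq(2n)^{1+c}\leq4K_1^{0.1}n,\qquad n+t\leq K_1^U.
\end{equation}
For each scale $K\leq K_1$, both progressions split into blocks of length
$K^A$. These blocks are $K$-spread by Lemma~\ref{spread}, and hence so are the
progressions themselves.

By (D2), there is an $f\in\F$ such that $f(x+id)$ agrees on $[n+t]$ with a
polynomial $P$ of degree at most $s$ that is not $\varepsilon$-flat there. We
prove the following claim.
\begin{quote}
If $K\geq K_1$ and both progressions \eqref{two} are $L$-spread for all scales
$L\leq K$, then $t>K^2$ and both progressions are $2K$-spread.
\end{quote}
By induction, the claim gives $t>K^2$ for every scale $K\geq K_1$, which is
absurd.

\emph{Step 1: most labels agree.} Apply Proposition~\ref{random}(a) at each
scale $L<K$, to the blocks if $L\leq K_1$ and to the whole progressions
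otherwise. In each progression, the number of terms that are not free at $K$
is at most $\sum_L2L^{-0.1}n\leq n/8$. The two progressions carry the same
word, so by Proposition~\ref{random}(b) fewer than $n/4$ indices give two free
points with different $K$-labels. Therefore the set
\[
J=\{i\in[n]:x+id\text{ and }x+(i+t)d\text{ have the same $K$-label}\}
\]
has more than $n/2$ elements.

\emph{Step 2: $P$ has a denominator dividing $t$.} Some interval of length
$4s$ contains $s$ elements of $J$. At these points the polynomial
$\Delta_tP/M$, which has degree at most $s-1$, is within $1/B$ of an integer.
Lemma~\ref{lagrange} gives $\Delta_tP=MX+ME$, where $\Pi=O(1)$ and the
coefficients of $E$ are bounded by $K^{O(1)}/B$.

For $0\leq r<s$, let $\phi_r$ be the rational polynomial of degree $r+1$ with
$\Delta\phi_r(i)=i^r$ and $\phi_r(0)=0$. Let $T$ be the linear map that sends
$i^r$ to $t^r\phi_r(i/t)$. It inverts $\Delta_t$ on the polynomials of degree
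at most $s$ with zero constant term, so
\[
P=P(0)+T(MX)+T(ME).
\]
The last term is bounded by $K^{O(1)}M/B\leq\delta$ on $[n+t]$. The
coefficients of $T(MX)$ are integer multiples of $M/(bt)$, for a positive
integer $b=O(1)$. Hence $P$ has a denominator $q$ on $[n+t]$ at scale $K$,
with $q\mid bt$. By \eqref{smooth}, all prime factors of $q$ exceed $K$. Since
$b\leq K$, it follows that $q\mid t$. As $P$ is not $\varepsilon$-flat, $q$
has a prime factor $\ell>K$. Define $q'$ as in Lemma~\ref{primes}, and note
that $q'\leq t/\ell$.

\emph{Step 3: $\ell>K^2$.} Otherwise Lemma~\ref{primes}(b) applies with
$N=n+t$ and $h=t$. Together with \eqref{bounds}, it gives
\[
|J|\leq Hq'\Bigl(\frac n{q'\ell}+1\Bigr)\leq\frac{H(n+t)}\ell
\leq5HK^{-0.9}n<\frac n2,
\]
contrary to Step~1. Thus $t\geq\ell>K^2$.

\emph{Step 4: the next scale.} Since $c\leq1/60$, we have
$2n\geq t^{1/(1+c)}>K^{1.96}$. By Lemma~\ref{primes}(a), the number of pairs
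with equal $K$-labels in either progression is at most
\[
ns\Bigl(\frac n\ell+1\Bigr)\leq sn^2\bigl(K^{-2}+2K^{-1.96}\bigr)
\leq n^2(2K)^{-1.9}.
\]
Points with equal $2K$-labels have equal $K$-labels, so both progressions are
$2K$-spread. This proves the claim and the theorem.
\end{proof}

\section{Sets of differences that allow avoidance}

Throughout this section, $D$ is a set of positive integers.
Proposition~\ref{detect} and Theorem~\ref{main} give the following at once.

\begin{theorem}\label{integers}
If $D$ misses a nil-Bohr neighbourhood, then there is an infinite binary word
that separates subwords along $D$.
\end{theorem}

Short squares cannot be excluded in this generality, whatever the alphabet.
For example, $\{d:\|\sqrt2\,d^2\|\geq1/4\}$ misses a nil-Bohr neighbourhood,
but it is a set of recurrence \cite{FLW06}, so its distance graph has infinite
chromatic number.

For the converse of Theorem~\ref{integers} we use the following result from
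\cite{AF26}.

\begin{theorem}[Alweiss and Farhangi]\label{af}
If $D$ is piecewise syndetic and meets every nil-Bohr neighbourhood, then no
infinite binary word avoids long runs along $D$.
\end{theorem}

\begin{theorem}\label{equivalence}
Let $D$ be piecewise syndetic; for instance, let $D$ contain all odd numbers.
The following are equivalent.
\begin{itemize}
\item[(a)] Some infinite binary word avoids long runs along $D$.
\item[(b)] For some $r$, some infinite binary word has no $r$-power in any
$D$-subsequence.
\item[(c)] Some infinite binary word avoids large squares along $D$.
\item[(d)] Some infinite binary word separates subwords along $D$.
\item[(e)] The set $D$ misses a nil-Bohr neighbourhood.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) follow
from the definitions. Theorem~\ref{af} gives (a)$\Rightarrow$(e), and
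Theorem~\ref{integers} gives (e)$\Rightarrow$(d).
\end{proof}

We turn to the question of Grytczuk, Kozik, and Witkowski, in which short
repetitions are forbidden as well.

\begin{theorem}\label{gkw}
Suppose that $D$ misses a nil-Bohr neighbourhood, and let $1<r\leq2$. There is
an infinite word over a finite alphabet with no $r$-power in any
$D$-subsequence if and only if $\chi(D)$ is finite.
\end{theorem}

\begin{proof}
Such a word properly colours the distance graph on $\N$, so $\chi(D)$ is
finite by compactness. Conversely, let $\varphi$ be a proper finite colouring
of the distance graph, and let ${\bf w}$ be given by Theorem~\ref{integers}.
The $r$-powers in the $D$-subsequences of ${\bf w}$ have period at most some
$t_0$. Give position $x$ the letter
\[
\bigl({\bf w}(x),\ \varphi(x),\ \varphi(\lfloor x/2\rfloor),\ \ldots,\
\varphi(\lfloor x/t_0\rfloor)\bigr).
\]
Since $\lfloor(x+td)/t\rfloor=\lfloor x/t\rfloor+d$, positions $x$ and $x+td$
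receive different letters whenever $1\leq t\leq t_0$ and $d\in D$. This
excludes the remaining periods.
\end{proof}

Both hypotheses on $D$ hold when it misses a Bohr neighbourhood, as one sees by
colouring $x$ with a fine enough approximation to the numbers $\{\alpha x\}$
involved. Lacunary sets are of this kind \cite{Kat01}, so Theorem~\ref{gkw}
also covers \cite[Conjecture~2]{GKW11}.

To treat arbitrary sets $D$, we use a result of Huang, Shao, and Ye
\cite[Theorem~A(2)]{HSY16}. Theorems~B and~4.2.11 of the same work translate
it into the language of special generalized polynomials. A set of integers is
\emph{null} if it has upper Banach density zero.

\begin{theorem}[Huang, Shao, and Ye]\label{hsy}
Let $S\subseteq\Z$ be syndetic and let $m\geq2$. There is a nil-Bohr
neighbourhood in which every element, apart from a null set, is the difference
of an $m$-term arithmetic progression contained in $S$.
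\end{theorem}

\begin{theorem}\label{null}
Suppose that some infinite word over a finite alphabet avoids long runs along
$D$. Then there is a null set $Z$ such that some infinite binary word
separates subwords along $D\setminus Z$. If $\chi(D)$ is finite, there is also
an infinite word over a finite alphabet all of whose
$(D\setminus Z)$-subsequences are squarefree.
\end{theorem}

\begin{proof}
Suppose that the given word has no run of length $m$ along $D$. By
compactness, there is a two-sided uniformly recurrent word whose finite
subwords all occur in the given word. The positions of one of its letters form
a syndetic set $S$ that contains no $m$-term $D$-progression. Let $Z$ be the
intersection of $D$ with the neighbourhood given by Theorem~\ref{hsy}. Then
$Z$ is null, and $D\setminus Z$ misses that neighbourhood. Now apply
Theorems~\ref{integers} and~\ref{gkw}.
\end{proof}

The set $Z$ cannot be omitted from the first assertion, since there is a set
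$D$ along which long runs can be avoided with three letters but not with two
\cite{AF26}. Whether it can be omitted from the second is exactly what remains
of the suggestion in \cite{GKW11}. It would also be interesting to know how
far the bound $n^{1+c}$ can be raised, even for
$D=\{d:\|\sqrt2\,d\|\geq1/4\}$.

\section{Avoiding repetitions in higher dimensions}

A \emph{line} of a word on $\Z^m$ or $\N^m$ is an arithmetic subsequence whose
difference has coprime coordinates. Grytczuk \cite{Gry08} asked for the
\emph{Thue threshold} of $\N^2$. This is the least number of letters with
which, for some $r$, all lines can avoid $r$-powers. Carpi's theorem bounds it
by $16$, and Kao, Rampersad, Shallit, and Silva \cite{KRSS08} reduced the
bound to $4$.

\begin{theorem}\label{lattice}
For every $m\geq1$ there is a binary word on $\Z^m$ that separates subwords
along all lines. In particular, the squares on its lines have bounded length,
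and the Thue threshold of $\N^m$ is $2$.
\end{theorem}

\begin{proof}
The difference of a line has an odd coordinate. So the functions
$x\mapsto x_j/2$, for $1\leq j\leq m$, detect the set of these differences,
with $s=1$ and $\varepsilon=1/4$. Apply Theorem~\ref{main}. One letter is
clearly not enough.
\end{proof}

We finish with a Euclidean version. D\k{e}bski et al.\ \cite{DGN20} found a
$2$-colouring of $\R^m$ in which progressions with steps of length $1$ contain
no $r$-power, where $r$ depends on $m$. Theorem~\ref{main} allows all odd step
lengths and makes the bounds independent of the dimension.

\begin{theorem}
There are absolute constants $c>0$ and $n_0$ such that, for every $m$, some
$2$-colouring of $\R^m$ satisfies \eqref{sep} for all vectors $d$ whose length
is an odd integer.
\end{theorem}

\begin{proof}
Let $f(x)=|x|^2/4$. Then $f(x+id)$ is a quadratic polynomial in $i$, and its
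second difference $|d|^2/2$ is congruent to $1/2$ modulo $1$. It is therefore
not $\frac15$-flat on $[N]$ for any $N\geq3$. Thus $\{f\}$ detects these
vectors, with parameters that do not depend on $m$.
\end{proof}

\end{document}
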